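# Gaussian Unitary Ensemble in lozenge tilings without embedded trapezoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that uniformly random lozenge tilings of a lattice polygon converge to the GUE–corners process at every point where the liquid region touches the interior of a side. No condition is placed on the angles, and the polygon need not be generic. This follows from a criterion that is necessary and sufficient for polygons, with or without holes, and that also covers domains of diameter $N$ whose neighboring sides have length $o(N)$. For a hexagon with a unit step at distance $\ell$ from a corner, we show that the GUE–corners process appears exactly when $\ell/\sqrt N\to\infty$. Along a straight boundary of an arbitrary domain, it appears exactly when the position of the first lozenge is asymptotically Gaussian.

## 1 Introduction

A uniformly random lozenge tiling of a large domain typically splits into frozen regions, filled with lozenges of one type, and a liquid region, where all three types occur. This paper is about the points at which the liquid region touches a straight part of the boundary. The expected limit there comes from random matrix theory.

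**Definition 1.** Let $X$ be an infinite matrix whose entries have independent $N(0,1)$ real and imaginary parts, and let $G=(X+X^*)/2$. Write $\xi^k_1\le\dots\le\xi^k_k$ for the eigenvalues of the top-left $k\times k$ corner of $G$. The array $\xi=(\xi^k_i)_{1\le i\le k}$ is the *GUE–corners process*.

In a regular hexagon of side $N$, the $k$th vertical line from the left side carries exactly $k$ horizontal lozenges. Their positions, centered at $N/2$ and divided by $\sqrt{3N/8}$, converge to $\xi$ [JN, Nor]. The same limit was obtained for trapezoids with fixed dents in [GP, Nov], and it was predicted in [JN, OR] to be universal along straight boundaries.

The closest earlier result is the theorem of Aggarwal and Gorin [AG]. They prove the prediction for simply connected domains of diameter $N$ that have a scaling limit, provided that the tiling contains an *embedded trapezoid* with probability tending to one. This means three segments of length proportional to $N$, meeting at $120^\circ$, which no lozenge crosses. The hypothesis is automatic between two long sides at $120^\circ$. Next to a reflex corner it is a delicate statement about frozen regions. For it [AG] refers to Aggarwal and Huang [AH], who treat simply connected polygons under a genericity assumption on the arctic curve. Recently Huang [Hu] approximated the inverse Kasteleyn matrix, also near tangency points, for a class of simply connected polygons with connected liquid region. Sides of sublinear length and domains with holes are mentioned in [AG] as possible extensions.

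Our main result, Theorem 6, requires no embedded trapezoid, no simple connectivity, no scaling limit and no linear growth. For polygons it is a necessary and sufficient condition, and it gives the prediction at every tangency point inside a side (Theorem 5). Theorem 8 shows that the length it requires of the neighboring sides, $\gg\sqrt N$ in the usual regime, is sharp. In particular, the prediction is false without some such requirement. Theorem 9 characterizes the GUE–corners limit in arbitrary domains.

We follow the route proposed by Okounkov and Reshetikhin [OR], through the classification of Gibbs measures on interlacing arrays; see [Go] for a related use of the Gibbs property. By this classification, every limit point is the eigenvalue array of a random scalar matrix, plus a random multiple of $G$, plus rank one terms. We exclude the rank one terms by showing that each of them opens a gap between two lattice paths, and that this gap keeps growing until it no longer fits in the domain. We then use Kuo's condensation identity [Ku] on the second vertical line to show that the two remaining coefficients are deterministic. No bound on the variance of the height function is needed.

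### Notations

Limits are taken as $N\to\infty$, and the index $N$ is often dropped. "W.h.p." means with probability tending to one. Convergence and tightness of arrays refer to finite-dimensional distributions. The constants $C,c>0$ may change from line to line.

## 2 Setup and main results

### 2.1 Domains and particles

We use the coordinates of [AG]. The triangular lattice has vertex set $\mathbb Z^2$ and edges in the directions $(1,0)$, $(0,1)$, $(1,1)$. A *domain* $R$ is a finite union of faces, together with a set of unit edges called *cuts*. The cuts count as part of $\partial R$, and lozenges may not cross them. All domains are tileable and carry the uniform measure on tilings. A region is *clear* if its interior lies in $R$ and does not meet $\partial R$.

A horizontal lozenge with short diagonal $\{k\}\times[y,y+1]$ is a *particle* at position $y$ on line $k$. The triangles between lines $k$ and $k+1$ form a chain. If we name each triangle by its vertical edge, the chain reads upwards
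$$\dots,\ (k+1,y),\ (k,y),\ (k+1,y+1),\ (k,y+1),\ \dots$$
Triangles not covered by particles are paired with neighbors in the chain. Hence, in a clear stretch of the chain, particles of the two lines alternate.

Let $I=\{0\}\times[p,q]\subset\partial R$, with $R$ on its right. Other orientations are obtained by rotation. Put
$$T_k(I)=\{(x,y):0\le x\le k,\ p\le y\le q+x\},$$
and let $y^k_1<y^k_2<\cdots$ be the positions in $[p,q+k-1]$ of the particles on line $k$. If $T_k(I)$ is clear, there are at most $k$ of them. Let $\mathcal E_k=\mathcal E_k(I)$ be the event that $T_k(I)$ is clear and each line $j\le k$ has exactly $j$ such particles. On $\mathcal E_k$ no lozenge crosses the slanted sides of $T_k(I)$, and $y^{j+1}_i\le y^j_i<y^{j+1}_{i+1}$ for $j<k$.

**Definition 2.** Given domains $R_N$ with segments $I_N$, *the GUE–corners process appears along $I_N$* if each $\mathcal E_k$ holds w.h.p. and, for some $m_N\in\mathbb R$ and $s_N>0$,
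$$\left(\frac{y^k_i-m_N}{s_N}\right)_{1\le i\le k}\longrightarrow(\xi^k_i)_{1\le i\le k}.\tag{2.1}$$

### 2.2 Strips

**Definition 3.** A *strip* of width $L\ge1$ for $(R,I)$ is a clear lattice polygon
$$Q=\{(x,y):0\le x\le L,\ a+\alpha x\le y\le b+\beta x\}$$
whose top and bottom sides lie in $\partial R$. Here $\alpha,\beta\in\{0,1\}$, $a\le p<q\le b$, and $a+\alpha L\le b+\beta L$. The *size* of $Q$ is $A=b-a+L$. An endpoint of $I$ is *closed* if it is a $120^\circ$ corner of $Q$, and *open* otherwise.

Thus $p$ is closed if $p=a$ and $\alpha=0$, and $q$ is closed if $q=b$ and $\beta=1$. Lozenges may cross the right side of $Q$, and its left side outside $I$. Nothing is assumed about $R$ outside $Q$.

**Example 4.** Let $\mathfrak P$ be a tileable lattice polygon, possibly with holes. Let $\mathfrak I=\{0\}\times[\mathfrak p,\mathfrak q]$ be a side with $\mathfrak P$ on its right. Extend the chain of triangles along $\mathfrak I$ up and down until it meets the boundary, and dilate by $N$. This gives a strip for $(N\mathfrak P,N\mathfrak I)$ of width $N$ and size proportional to $N$, whatever the angles of $\mathfrak P$.

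### 2.3 Convergence to the GUE–corners process: statements

We start with polygons. Let $H_N$ be the height function of the random tiling of $N\mathfrak P$. It vanishes on $N\mathfrak I$ and increases by one across each particle as we move up a vertical line. We call $(0,\mathfrak t)$, with $\mathfrak p<\mathfrak t<\mathfrak q$, a *tangency point* if two conditions hold.

- Near this point, $N^{-1}H_N(N\,\cdot)$ converges uniformly in probability to a deterministic function $\mathfrak H$.
- Every neighborhood of the point contains a set of positive area on which $0<\partial_y\mathfrak H<1$.

The first condition always holds for simply connected polygons [CKP]. For polygons with holes we keep it as a hypothesis. The second holds whenever the point is in the closure of the liquid region.

**Theorem 5.** *In the setting of Example 4, let $(0,\mathfrak t)$ be a tangency point. Then the GUE–corners process appears along $N\mathfrak I$, with $m_N/N\to\mathfrak t$ and $s_N=\sigma\sqrt N$ for some $\sigma>0$.*

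The general statement does not involve a limit shape.

**Theorem 6.** *Suppose that $(R_N,I_N)$ has a strip of width $L_N$ and size $A_N$, and that $\mathcal E_1$ holds w.h.p. Let $m_N$ be a median of $y^1_1$ given $\mathcal E_1$. Let $d_N$ be the distance from $m_N$ to the nearest open endpoint of $I_N$, with $d_N=\infty$ if both endpoints are closed. Assume that*

*(a) for every $\varepsilon>0$, w.h.p. $|y^1_1-m_N|\le\varepsilon d_N$;*

*(b) no subsequence of $(y^1_1-m_N)L_N/A_N$ is tight.*

*Then the GUE–corners process appears along $I_N$. If $A_N/L_N$ is bounded, as it is for all polygons, then (a) and (b) are also necessary.*

For polygons, then, the limit is GUE–corners exactly when the first particle exists w.h.p. and its fluctuations diverge but stay small compared with its distance to the open endpoints. We do not study the limits that arise when (a) fails; compare the Cusp-Airy process of [DJM].

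**Remark 7.** Conditioning on an embedded trapezoid amounts to cutting along its three sides. The trapezoid then becomes a strip with $d_N=\infty$. In the setting of [AG], condition (b) follows from Lemma 11 below whenever their constant $\sigma$ is positive. So Theorem 6 contains their theorem in all cases where the limit is nondegenerate. More generally, if $A_N\asymp N$ and $y_1^1$ fluctuates on scale $\sqrt N$, then (b) says that $L_N/\sqrt N\to\infty$.

This threshold cannot be lowered. Take the regular hexagon with left side $I_N=\{0\}\times[0,N]$, and let $2\le\ell\le N$. Remove the horizontal lozenges at position $N+k-1$ on the lines $k=\ell,\dots,N$, and call the result $R_N^\ell$. This is a simply connected domain whose upper left side has one unit step, at distance $\ell-1$ from $I_N$.

**Theorem 8.** *The GUE–corners process appears along $I_N$ in $R_N^{\ell_N}$ if and only if $\ell_N/\sqrt N\to\infty$.*

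When $1\ll\ell_N=O(\sqrt N)$, every fixed part of the interlacing array is intact, and the domain agrees with the hexagon in a macroscopic neighborhood of the midpoint of $I_N$. Still, no normalization gives (2.1). A related effect of boundary defects on Airy statistics is predicted in the introduction of [AH].

With no information about the domain away from $I_N$, the first particle still decides the question.

**Theorem 9.** *Suppose that for each $k$ the trapezoid $T_k(I_N)$ is clear for large $N$. Then the GUE–corners process appears along $I_N$ with constants $m_N,s_N$ if and only if $\mathcal E_1$ holds w.h.p. and $(y^1_1-m_N)/s_N\to N(0,1)$.*

## 3 Limit points near a straight boundary

### 3.1 Preliminary results

A *pattern* of depth $K$ is an integer array $(\lambda^k_i)_{1\le i\le k\le K}$ with $\lambda^{k+1}_i\le\lambda^k_i\le\lambda^{k+1}_{i+1}$. It encodes particles at the positions $\lambda^k_i+i-1$. A *free pattern* is a uniformly random pattern with given top row $\lambda^K$. On $\mathcal E_K$, given line $K$, the particles in $T_K(I)$ form a free pattern. The symmetry $\lambda^k_i\mapsto-\lambda^k_{k+1-i}$ exchanges statements about upper and lower entries.

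**Lemma 10.** *Consider the uniform measure on a finite nonempty set of integer arrays, defined by given weak inequalities between entries and by lower and upper bounds on each entry. Raising the bounds increases this measure stochastically.*

This is Holley's inequality [Ho]. Indeed, if $f$ obeys the old bounds and $g$ the new ones, then $f\wedge g$ obeys the old bounds and $f\vee g$ the new ones.

**Lemma 11** ([GP, Nov]; see [AG, Section 4.1]). *Consider free patterns of depth $K\to\infty$ with entries $O(K)$. Suppose that the empirical measure of the points $(\lambda^K_i+i-1)/K$ converges to a measure $\nu$ that is not uniform on a unit interval. Let $\bar\lambda$ be the average of the top row. Then $(\lambda^k_i-\bar\lambda)/\sqrt K\to\sigma_\nu\xi^k_i$ jointly, where $\sigma_\nu^2=\operatorname{Var}\nu-\frac1{12}>0$.*

**Lemma 12** ([Pi, OV]; [BO, Sections 4–5]). *Every unitarily invariant infinite random Hermitian matrix has the law of*
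$$M=\gamma\,\mathrm{Id}+\sqrt\eta\,G+\sum_j\omega_j(\zeta_j\zeta_j^*-\mathrm{Id}).\tag{3.1}$$
*The $\zeta_j$ are vectors of independent standard complex Gaussians. The parameters $\gamma\in\mathbb R$, $\eta\ge0$ and $(\omega_j)\in\ell^2$ are random, and the family of parameters, $G$, and the $\zeta_j$ are independent.*

*Let $\omega^+_1\ge\omega^+_2\ge\cdots$ be the positive $\omega_j$, padded with zeros. Almost surely, the $j$th largest eigenvalue of the $k\times k$ corner of $M$, divided by $k$, tends to $\omega_j^+$ as $k\to\infty$.*

Finally, a *bridge* of length $n$ and slope $\mu$ is a uniformly random integer sequence $0=S_0\le S_1\le\dots\le S_n=\mu n$. Its increments are exchangeable, so $S_u/u$ is a reverse martingale. The variable $S_u$ is beta-binomial, with variance $\frac{u(n-u)}{n+1}\mu(\mu+1)$. Doob's inequality gives
$$\mathbb P\Big[\max_{u_1\le u\le n}|S_u/u-\mu|\ge z\Big]\le\frac{\mu(\mu+1)}{u_1z^2}.\tag{3.2}$$

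### 3.2 Tightness and the Gibbs property

We say that $(R_N,I_N,m_N,s_N)$ is in the *local regime* if:

- each $T_k(I_N)$ is clear for large $N$, and $\mathcal E_1$ holds w.h.p.;
- $s_N$, $(m_N-p_N)/s_N$ and $(q_N-m_N)/s_N$ tend to $+\infty$;
- $(y^1_1-m_N)/s_N$ is tight.

**Lemma 13.** *In the local regime each $\mathcal E_k$ holds w.h.p., and the array $(y^k_i-m)/s$ is tight. Each of its limit points is the array of corner eigenvalues of a matrix (3.1).*

*Proof.* Assume the first two claims up to line $k$. Fix $B,B'>0$ and let $h=\lceil B's\rceil$. Call a tiling bad if $\mathcal E_k$ holds, $|y^k_k-m|\le Bs$, and line $k+1$ has no particle in $(y^k_k,y^k_k+h]$.

For large $N$, a bad tiling has $y^k_k+h<q$. We can therefore move the particle $y^k_k$ up by any $t\in\{1,\dots,h\}$ and re-pair the triangles it passes in the two adjacent chains. No other particle moves. The original tiling is determined by the new one and the old position of the particle. Hence
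$$\mathbb P[\text{bad}]\le(2Bs+1)/h,$$
which is small when $B'\gg B$. The same argument applies below $y^k_1$. By alternation, line $k+1$ has w.h.p. exactly $k+1$ particles, and they are tight on scale $s$. This completes the induction.

Next, consider free patterns of fixed depth $k$ whose rescaled top rows converge to $x\in\mathbb R^k$. We claim that they converge to the corner eigenvalues of a uniformly random Hermitian matrix with spectrum $x$. If the $x_i$ are distinct, this holds because the latter array is uniform on the interlacing polytope [Ba]. In general, use Lemma 10 to compare with top rows converging to vectors $x^-<x<x^+$ with distinct entries, and let $x^\pm\to x$.

So in any limit point, given row $k$, the lower rows have this law. Let $M_k$ be a unitarily invariant $k\times k$ matrix whose spectrum is row $k$. The $k\times k$ corner of $M_{k+1}$ then has the law of $M_k$. Kolmogorov's extension theorem and Lemma 12 finish the proof. ∎

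### 3.3 Two consequences of condensation

Suppose that $T_3(I)$ is clear and $\mathbb P[\mathcal E_2]>0$. For $p\le u\le q+1$, let $t_u$ be the triangle to the right of the edge $\{2\}\times[u,u+1]$. For $u<v$, let $Z(u,v)$ count the tilings of $R$ with $T_2(I)$, $t_u$ and $t_v$ removed. Extend $Z$ antisymmetrically. Since $y^1_1$ can take $y^2_2-y^2_1$ values,
$$\mathbb P[y^2_1=u,\ y^2_2=v\mid\mathcal E_2]\propto(v-u)Z(u,v),\qquad u<v.\tag{3.3}$$

The triangles $t_u$ have the same color and lie in order on one face of the planar graph dual to $R\setminus T_2(I)$. In this situation Kuo's identity [Ku, Theorem 2.5] states that, for $u_0<u_1<u_2<u_3$,
$$Z(u_0,u_1)Z(u_2,u_3)-Z(u_0,u_2)Z(u_1,u_3)+Z(u_0,u_3)Z(u_1,u_2)=0.\tag{3.4}$$
The left side is alternating, so (3.4) holds for all arguments. Holes and cuts in $R$ are allowed.

**Lemma 14.** *Take two independent tilings conditioned on $\mathcal E_2$. Let $D$ and $D'$ be their values of $y^2_2-y^2_1$. Let $\Delta$ be the smallest distance from one of the two points $y^2_i$ of the first tiling to one of the second. Then $\mathbb E[\Delta^2/(DD')]\le2$.*

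*Proof.* By (3.3), the randomly ordered pair of particles has law $\rho(u,v)=c|u-v||Z(u,v)|$. Identity (3.4) and the triangle inequality give, for $u\ne v$ and $u'\ne v'$,
$$\rho(u,v)\rho(u',v')\frac{\Delta^2}{|u-v||u'-v'|}\le\rho(u,u')\rho(v,v')+\rho(u,v')\rho(v,u').$$
Sum over the four variables. ∎

**Proposition 15.** *In the local regime, suppose that a limit point corresponds to (3.1) with all $\omega_j=0$ almost surely. Then $\gamma$ and $\eta$ are deterministic.*

*Proof.* Put $x(u)=(u-m)/s$. Multiply (3.4) by $\prod_{i=0}^3x(u_i)^ie^{-x(u_i)^2/2}$ and sum over all $u_i$. Write $x_i=x(y^2_i)$, $e_1=x_1+x_2$, $e_2=x_1x_2$, and
$$\langle f\rangle=\mathbb E\big[f\,e^{-(x_1^2+x_2^2)/2}\mid\mathcal E_2\big].$$
By (3.3), the sum over a pair $(u_i,u_j)$ equals $\langle(x_1^ix_2^j-x_1^jx_2^i)/(x_2-x_1)\rangle$, up to a factor independent of $i,j$. Therefore
$$\langle1\rangle\langle e_2^2\rangle-\langle e_1\rangle\langle e_1e_2\rangle+\langle e_1^2-e_2\rangle\langle e_2\rangle=0.\tag{3.5}$$
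This is the simplest case of Giambelli compatibility [BOS, ASW]. All the integrands are bounded and continuous, so (3.5) passes to the limit. There $e_1$ and $e_2$ are the trace and determinant of the $2\times2$ corner $M_2$.

Reweight the law of $(\gamma,\eta,M_2)$ by $e^{-\operatorname{tr}M_2^2/2}$ and normalize. Completing the square shows that, given $(\gamma,\eta)$, the matrix $M_2$ now has the law of $\tilde\gamma\,\mathrm{Id}+\sqrt{\tilde\eta}\,G_2$, where
$$\tilde\gamma=\frac\gamma{1+\eta},\qquad\tilde\eta=\frac\eta{1+\eta}.$$
The law of $(\gamma,\eta)$ acquires a positive density proportional to $(1+\eta)^{-2}e^{-\gamma^2/(1+\eta)}$. In particular, $\tilde\gamma$ and $\tilde\eta$ have all moments under the new law.

The conditional expectations of $e_1,\ e_2,\ e_1^2-e_2,\ e_1e_2,\ e_2^2$ are, respectively,
$$2\tilde\gamma,\qquad\tilde\gamma^2-\tilde\eta,\qquad3(\tilde\gamma^2+\tilde\eta),\qquad2\tilde\gamma^3,\qquad\tilde\gamma^4+3\tilde\eta^2.$$
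Let $\tilde\gamma'$ be an independent copy of $\tilde\gamma$. Under the new law, (3.5) becomes
$$0=\mathbb E\tilde\gamma^4-4\,\mathbb E\tilde\gamma\,\mathbb E\tilde\gamma^3+3(\mathbb E\tilde\gamma^2)^2+3\operatorname{Var}\tilde\eta=\tfrac12\mathbb E(\tilde\gamma-\tilde\gamma')^4+3\operatorname{Var}\tilde\eta.$$
So $\tilde\gamma$ and $\tilde\eta$ are constant, and hence so are $\gamma$ and $\eta$. ∎

### 3.4 Proof of Theorem 9

Necessity is part of Definition 2. For sufficiency, note that $y^1_1$ is an integer in $[p,q]$. A Gaussian limit therefore puts us in the local regime.

Take a limit point (3.1). Then $M_{11}$ is standard Gaussian. If some $\omega_j\ne0$, then, given the parameters, $M_{11}$ has an independent summand equal to $\omega_j$ times an exponential variable. The conditional expectation of $e^{n|M_{11}|}$ is then infinite for large integers $n$. Since $\mathbb Ee^{n|M_{11}|}<\infty$ for all $n$, almost surely all $\omega_j$ vanish. By Proposition 15, $\gamma$ and $\eta$ are constant, and the law of $M_{11}$ forces $\gamma=0$, $\eta=1$. ∎

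## 4 Confined patterns

### 4.1 From strips to patterns

A *confined pattern* of depth $L$ is a free pattern conditioned on
$$\lambda^k_1\ge F_k,\qquad\lambda^k_k\le C_k\qquad(1\le k\le L).$$
We call $F$ the *floor* and $C$ the *ceiling*. The pattern has *window* $[p,q]$ if $F_k\le p$ and $C_k\ge q$ for all $k$; infinite values are allowed. It has *size* $A$ if $A$ is an integer with $A\ge\max(L,\lambda^L_L-\lambda^L_1)$.

**Lemma 16.** *Let $Q$ be a strip of width $L$ and size $A$. The tiling determines a pattern $\lambda$ of depth $L$ and a $\sigma$-algebra $\mathcal F$ with the following properties.*

1. *Given $\mathcal F$, the pattern is confined, with size $A$ and window $[p,q]$. A closed endpoint may be replaced in the window by the corresponding infinity.*
2. *Every particle of $Q$ on line $k$ with position in $[p,q+k-1]$ is one of the $\lambda^k_i+i-1$.*
3. *If $p+k\le\lambda^k_1$ and $\lambda^k_k\le q-k$, then $\mathcal E_k$ holds and $y^j_i=\lambda^j_i+i-1$ for $j\le k$.*

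*Proof.* Complete $Q$ to the trapezoid $T_L(\{0\}\times[a,b])$ by adding a triangle below if $\alpha=1$ and a triangle above if $\beta=0$. Fill the added triangles with fictitious particles. On line $k$ they occupy $a,\dots,a+k-1$ and $b,\dots,b+k-1$, respectively.

Let $z^k_1<z^k_2<\cdots$ be all the particles of the completed strip on line $k$, for $0\le k\le L$. Each line has one more particle than the previous one, and $z^{k+1}_j\le z^k_j<z^{k+1}_{j+1}$. These inequalities and line $L$ force all the fictitious particles. So, given lines $0$ and $L$, the array $z$ is uniform among all interlacing arrays with these two rows.

Let $n$ be the number of particles on line $0$ below $I$, and put $\lambda^k_i=z^k_{n+i}-i+1$ for $1\le i\le k$. These numbers lie in $[a,b]$. Let $\mathcal F$ be generated by lines $0$ and $L$ and by all $z^k_j$ with $j\notin(n,n+k]$. The only constraints linking $\lambda$ to the other particles are
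$$\lambda^k_1\ge F_k:=z^{k-1}_n+1,\qquad\lambda^k_k\le C_k:=z^{k-1}_{n+k}-k+1.$$
A constraint is absent if line $0$ has no particle on that side of $I$, which is the case at a closed endpoint. Interlacing gives $z^k_n\le z^0_n<p$ and $z^k_{n+k+1}\ge z^0_{n+1}+k\ge q+k$. This proves the first two claims.

Under the hypothesis of the third claim, the completed strip has exactly $k$ particles in $[p,q+k-1]$ on line $k$, and none is fictitious. If $T_k(I)$ were not contained in $Q$, one of the fictitious positions $b$ or $a+k-1$ would lie in this range. So $T_k(I)\subset Q$, and the claim follows. ∎

**Lemma 17.** *In a confined pattern, the law of $\lambda^1_1$ is log-concave. Consequently, its mean $m$ and standard deviation $s$ satisfy, with absolute constants,*
$$s\max_t\mathbb P[\lambda^1_1=t]\le C,\qquad\mathbb P\big[|\lambda^1_1-m|>u(1+s)\big]\le Ce^{-cu}.$$

*Proof.* We use the swapping argument of [DDP, Sh]. Let $f,g$ be admissible patterns with $g^1_1\ge f^1_1+2$, and put $\phi=f+1$. For each interlacing inequality, saying that the entry at site $u$ is at most the entry at site $v$, join $u$ and $v$ if
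$$\max(\phi_u,g_u)>\min(\phi_v,g_v).$$
At joined sites, $g-\phi$ has the same strict sign. Hence $g>\phi$ on the cluster of the site $(1,1)$.

Exchange $\phi$ and $g$ on this cluster, and then subtract $1$ from the first array. Both resulting arrays interlace and lie entrywise between $f$ and $g$, so they are admissible. The exchange does not change the clusters, so the map is injective. Thus $P(t)=\mathbb P[\lambda^1_1=t]$ satisfies $P(t)P(t')\le P(t+1)P(t'-1)$ for $t'\ge t+2$.

Let $P^*=\max P$. At distance $\lceil2/P^*\rceil$ from a mode we have $P\le P^*/2$. By log-concavity, $P$ at least halves over each further such distance. Also $P^*\ge c/(1+s)$ by Chebyshev's inequality. The two bounds follow. ∎

### 4.2 Absence of rank one terms

**Proposition 18.** *Consider confined patterns of depth $L_N$, size $A_N$ and window $[p_N,q_N]$. Let $m_N$ and $s_N$ be the mean and standard deviation of $\lambda^1_1$. If*
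$$\frac{sL}A\to\infty,\qquad\frac{m-p}s\to\infty,\qquad\frac{q-m}s\to\infty,$$
*then $(\lambda^k_i-m)/s\to\xi^k_i$ jointly.*

*Proof.* Since $s\le A$ and $L\le A$, both $L$ and $s$ tend to infinity. We may shrink the window so that it is finite.

The pattern encodes a uniform tiling of a domain. Namely, take a large trapezoid of width $L$, remove the triangles on its right side prescribed by the top row, and cut the vertical edges on line $k$ at positions outside $[F_k,C_k+k-1]$. With $I=\{0\}\times[p,q]$, we are in the local regime.

Pass to a subsequence with limit (3.1). It suffices to show that all $\omega_j$ vanish almost surely. Proposition 15 then makes $\gamma$ and $\eta$ constant, and the tail bound of Lemma 17 gives $\gamma=0$, $\eta=1$. By symmetry we need only exclude positive $\omega_j$. After an integer shift we may assume $|m|\le1$ and center the array at $0$.

Define paths $X_j(t)=\lambda^{t+j-1}_t$, so that $X_j(t)$ is the $j$th largest entry of its row. Interlacing says exactly that each path is nondecreasing and that $X_{j+1}(t)\le X_j(t)$. The ceiling constrains only $X_1$, and the floor only the starting values $X_j(1)$. We will resample one path up to a first crossing time, in the spirit of [CH].

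**Step 1: a separating line.** Suppose that $\mathbb P[\omega^+_1>0]>0$. Since $\omega_j^+\to0$, there are $j$ and $v,\varepsilon>0$ such that, with positive probability,
$$\omega^+_{j+1}<v-3\varepsilon\quad\text{and}\quad\omega^+_j>v+3\varepsilon.$$
In particular $\varepsilon<v/3$. Write $U=X_j$ and $V=X_{j+1}$.

By Lemma 12 there are constants $K$, $B$ and $c_0>0$ with the following property. For each fixed $K'>K$ and all large $N$, the event $\mathcal A$ that
$$|U(K)|,|V(K)|<Bs,\qquad V(t)<(v-3\varepsilon)st,\quad U(t)>(v+3\varepsilon)st\quad(K\le t\le K')$$
has probability at least $c_0$. Here $c_0$ does not depend on $K'$.

Let $\tau$ be the first $t\ge K$ at which $V(t)<vst<U(t)$ fails. On $\mathcal A$ we have $K'<\tau\le L-j$ for large $N$, because
$$U(L-j)\le Bs+A<vs(L-j).$$
So $\mathcal A$ is covered by the disjoint events
$$\mathcal B^+_T=\{\tau=T,\ U(T)\le vsT,\ U(K)<Bs\},$$
$$\mathcal B^-_T=\{\tau=T,\ U(T)>vsT,\ V(K)>-Bs\},$$
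where $K'<T\le L-j$.

Set $u_0=\lceil8v^2/\varepsilon^2\rceil$ and $h=\lceil(B+vK+vu_0)s\rceil$. Take $K'\ge K+u_0$ with $\varepsilon K'\ge4(B+vK+vu_0)$. By (3.2), for large $N$, every bridge of slope $\mu\le(v+\varepsilon)s+1$ satisfies
$$\mathbb P\Big[\max_{u\ge u_1}|S_u/u-\mu|\ge\varepsilon s\Big]\le\frac{u_0}{2u_1}.\tag{4.1}$$

**Step 2: the upper path reaches the line.** Condition on $\mathcal B^+_T$ and on all entries except $U(t)$, $K<t<T$. Then $U$ is a uniform nondecreasing path with fixed ends, subject to $U(t)>vst$ and to some upper bounds. The constraint $U\ge V$ is redundant, since $V$ is below the line.

Drop the upper bounds, and raise the ends to $h$ and $h+\lceil(v+\varepsilon)s(T-K)\rceil$. By Lemma 10, $U(t)$ is dominated by $h+S_{t-K}$ conditioned to stay above $vst$, where $S$ is the corresponding bridge.

By (4.1), with probability at least $1/2$ we have $S_u>vsu$ for all $u\ge u_0$. Since $h>vs(K+u_0)$, the conditioning then holds. On the other hand, outside an event of probability $u_0/(2(K'-K))$,
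$$h+S_{K'-K}\le h+\big((v+2\varepsilon)s+1\big)K'\le(v+3\varepsilon)sK'.$$
Therefore $\mathbb P[\mathcal A\mid\mathcal B^+_T]\le u_0/(K'-K)$.

**Step 3: the lower path reaches the line.** On $\mathcal B^-_T$ we have $V(T)\ge vsT$. Condition on this event and on all entries except $V(t)$, $K<t<T$. Then $V$ is uniform subject to $V(t)<vst$ and to some lower bounds.

Drop the lower bounds, and lower the ends to $-h$ and $-h+\lfloor(v-\varepsilon)s(T-K)\rfloor$. Now $V(t)$ dominates $-h+S_{t-K}$ conditioned to stay below $vst$. With probability at least $1/2$ we have $S_u<vsu$ for all $u\ge u_0$. Then also $S_u\le S_{u_0}<h$ for $u<u_0$, so the conditioning holds. Outside an event of probability $u_0/(2(K'-K))$,
$$-h+S_{K'-K}\ge-h+\big((v-2\varepsilon)s-1\big)(K'-K)\ge(v-3\varepsilon)sK'.$$
Therefore $\mathbb P[\mathcal A\mid\mathcal B^-_T]\le u_0/(K'-K)$.

Both bounds are uniform in $T$. Summing over the disjoint events gives $c_0\le u_0/(K'-K)$, which is false for large $K'$. ∎

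### 4.3 Contraction of the first rows

This subsection is needed only for Theorem 5. It produces the embedded trapezoid that is assumed in [AG].

**Lemma 19.** *Let a free pattern have depth $K$, size $A$, and top row with average $\bar\lambda$. For $0<\delta<1$ and $k\le K$,*
$$\mathbb P\big[\max_i|\lambda^k_i-\bar\lambda|>\delta A\big]\le2(4/\delta)^ke^{-\delta^2K/64}.$$

*Proof.* Put $y_i=\lambda^K_i+i-1$. The formula of [GP] for normalized Schur functions reads
$$\mathbb Ee^{\theta\lambda^1_1}=\frac{(K-1)!}{(e^\theta-1)^{K-1}}\sum_i\frac{e^{\theta y_i}}{\prod_{j\ne i}(y_i-y_j)}.$$
Apply the Hermite–Genocchi formula to this divided difference. It shows that $\lambda^1_1$, plus $K-1$ independent uniform variables on $[0,1]$, has the law of $\sum_iW_iy_i$, where $W$ is uniform on the simplex.

Let $a_i$ be $y_i$ minus the average of the $y_j$, so $|a_i|\le2A$. Write $W_i=E_i/\sum_jE_j$ with independent standard exponential variables $E_i$. Then $W_i=\mathbb E[E_i/K\mid W]$. For $\theta=\delta K/(16A)$, two applications of Jensen's inequality give
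$$\mathbb Ee^{\theta(\lambda^1_1-\bar\lambda)}\le\mathbb Ee^{\theta\sum W_ia_i}\le\prod_i(1-\theta a_i/K)^{-1}\le e^{4\theta^2A^2/K}.$$
Hence $\mathbb P[\lambda^1_1\ge\bar\lambda+\delta A/2]\le e^{-\delta^2K/64}$.

Now condition on row $k$, and lower all its entries but the last to $\lambda^k_k-A$. The resulting free pattern is a uniform nondecreasing sequence of $k-1$ integers in $[\lambda^k_k-A,\lambda^k_k]$. With $h=\lfloor\delta A/2\rfloor$, Lemma 10 gives
$$\mathbb P[\lambda^1_1\ge\lambda^k_k-h\mid\lambda^k]\ge\prod_{i=1}^{k-1}\frac{h+i}{A+i}\ge(\delta/4)^k.$$
The two estimates bound the upper tail of $\lambda^k_k$. The lower tail of $\lambda^k_1$ is symmetric. ∎

**Proposition 20.** *For each $\delta\in(0,1)$ there is $c>0$ with the following property. For confined patterns of depth $L\to\infty$, size $A$ and finite window $[p,q]$, w.h.p. the interval $[\lambda^k_1,\lambda^k_k]\cap[p,q]$ has length at most $6\delta A$ for all $k\le cL$.*

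*Proof.* Let $\kappa=\delta^2/(128\log(4/\delta))$ and $J=\lceil1/\delta\rceil$. Put $k_0=L$ and $k_{j+1}=\lfloor\kappa k_j\rfloor$. Let $[u_j,v_j]$ be the interval spanned by row $k_j$. These intervals are nested and have length at most $A$. So for some $j<J$,
$$u_{j+1}\le u_j+\delta A\quad\text{and}\quad v_{j+1}\ge v_j-\delta A.$$
For this $j$ the event
$$\mathcal S_j=\{F_k\le u_j+\delta A\ \text{ and }\ C_k\ge v_j-\delta A\ \text{ for }k_{j+1}\le k\le k_j\}$$
occurs. Note that $\mathcal S_j$ is determined by row $k_j$.

Fix $j<J$, and condition on a value of row $k_j$ for which $\mathcal S_j$ holds. Let $t$ be its average. Remove the ceiling and raise the row by $h=\lceil(p-t)_++\delta A\rceil$. Consider the free pattern with this raised top row.

- It respects the floor in the rows $k\ge k_{j+1}$, by $\mathcal S_j$.
- By Lemma 19, w.h.p. its rows $k\le k_{j+1}$ lie within $\delta A$ of $t+h$. They are then at least $p$, so they respect the floor too.

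Conditioning this free pattern on the floor therefore changes its law by $o(1)$. By Lemma 10, w.h.p. $v_{j+1}\le\max(t,p)+3\delta A$. Symmetrically, w.h.p. $u_{j+1}\ge\min(t,q)-3\delta A$. Both estimates are uniform in the conditioning.

Wherever $t$ lies, it follows that $[u_{j+1},v_{j+1}]\cap[p,q]$ has length at most $6\delta A$. A union bound over $j<J$ proves the claim with $c=\kappa^J/2$. ∎

## 5 Convergence to the GUE–corners process: proofs

### 5.1 Proof of Theorem 6

Suppose first that the GUE–corners process appears. Since $y^1_1$ is an integer in $[p,q]$, we have $s\to\infty$ and $d/s\to\infty$. This gives (a), and it gives (b) when $A/L$ is bounded.

Now assume (a) and (b). Take $\lambda$ and $\mathcal F$ from Lemma 16. On $\mathcal E_1$ the clear trapezoid $T_1(I)$ lies in $Q$, so $\lambda^1_1=y^1_1$. Let $\hat m$ and $\hat s$ be the mean and standard deviation of $\lambda^1_1$ given $\mathcal F$, and put
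$$\theta=A/L\ge1,\qquad r=\max(\hat s,\theta).$$

**Step 1: conditional convergence.** Condition (b) implies $L\to\infty$, and together with (a) it implies $d\to\infty$. By (a), choose a finite $w\ge1$ with $w/d\to0$ such that w.h.p. $|\lambda^1_1-m|\le w$.

Let $\mathcal G\in\mathcal F$ be the event that this inequality has conditional probability at least $1/2$. Then $\mathcal G$ holds w.h.p. On $\mathcal G$, Lemma 17 gives $\hat s\le Cw$, and Chebyshev's inequality gives $|\hat m-m|\le Cw$. So the distance from $\hat m$ to each open endpoint is much larger than $\hat s$. Proposition 18 applies to every sequence of conditionings, and we obtain:

$(*)$ *For any $B_N\to\infty$, the conditional law of $(\lambda-\hat m)/\hat s$ given $\mathcal F$ converges to the law of $\xi$, uniformly on $\mathcal G\cap\{\hat s\ge B_N\theta\}$.*

**Step 2: the second line.** Obtain $I'$ from $I$ by moving each open endpoint inward by $3$. Then $T_3(I')\subset Q$ for large $N$. We claim that $\mathcal E_2(I')$ holds w.h.p. This event says that both entries of row 2 lie between the endpoints of $I'$, which is automatic at a closed endpoint.

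Suppose $q$ is open. Given $\mathcal F$ and row 2, the entry $\lambda^1_1$ is uniform on the integers of $[\max(\lambda^2_1,F_1),\min(\lambda^2_2,C_1)]$. If $\lambda^2_2>q-3$, the conditional probability that $|\lambda^1_1-m|\le w$ is at most $(2w+1)/(d-w-2)\to0$. Hence w.h.p. $\lambda^2_2\le q-3$. The lower endpoint is treated in the same way.

Put $D=\lambda^2_2-\lambda^2_1+1$. On $\mathcal E_2(I')$, the variance of $\lambda^1_1$ given $\mathcal F$ and row 2 is $(D^2-1)/12$. Thus
$$\mathbb E\big[(D^2-1)\mathbf 1_{\mathcal E_2(I')}\mid\mathcal F\big]\le12\hat s^2,$$
and $D/r$ is tight. Take an independent second tiling, with corresponding quantities $D'$ and $r'$. Lemma 14, applied to $I'$, shows that
$$\Delta^2/(rr')\ \text{ is tight.}\tag{5.1}$$

**Step 3: a deterministic scale.** Let $B_N\to\infty$. On $\mathcal G\cap\{r\ge B_Nr'\}$ we have $r=\hat s\ge B_N\theta$. Condition on $\mathcal F$ and on the second tiling. The variables $\xi^2_1$ and $\xi^2_2$ have no atoms, so by $(*)$ the conditional probability that $\Delta\le B_N^{-1/4}r$ tends to zero uniformly. In the opposite case $\Delta^2/(rr')\ge B_N^{1/2}$. By (5.1), we conclude that $\mathbb P[r\ge B_Nr']\to0$.

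Since $B_N$ was arbitrary, $r/r'$ is tight. Let $s$ be a median of $r$. By independence of the two copies, $\log(r/s)$ is tight.

The two copies of $\lambda^1_1$ differ by at most $\Delta+D+D'$, which is tight on scale $s$. Since $m$ is a median, $(\lambda^1_1-m)/s$ is tight. Condition (b) now forces $s/\theta\to\infty$.

Consequently, w.h.p. $\hat s=r\ge(s/\theta)^{1/2}\theta$. By $(*)$, the array $(\lambda-\hat m)/\hat s$ converges to $\xi$ and is asymptotically independent of $\mathcal F$. In particular, $(\hat m-m)/s$ is tight.

**Step 4: the limit.** Pass to a subsequence along which
$$\big((\hat m-m)/s,\ \hat s^2/s^2\big)\to(\gamma,\eta),\qquad\eta>0.$$
Then $(\lambda-m)/s\to\gamma+\sqrt\eta\,\xi$, with $\xi$ independent of $(\gamma,\eta)$. The first entry of this limit has full support, while w.h.p. $\lambda^1_1\in[p,q]$. So $(m-p)/s$ and $(q-m)/s$ tend to infinity.

By Lemma 16, each $\mathcal E_k$ holds w.h.p., and we are in the local regime. Proposition 15 shows that $\gamma$ and $\eta$ are constant. Since $m$ and $s$ are medians, $\gamma=0$ and $\eta=1$. This proves (2.1). ∎

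### 5.2 Proof of Theorem 5

Use the strip of Example 4 and the pattern of Lemma 16. Fix a small $\varepsilon>0$ with $[\mathfrak t-5\varepsilon,\mathfrak t+5\varepsilon]\subset(\mathfrak p,\mathfrak q)$. Let $c$ be the constant of Proposition 20 for the value of $\delta$ with $6\delta A=\varepsilon N$.

By Fubini's theorem, there is $0<x<\min(c,\varepsilon)$ such that $0<\partial_y\mathfrak H(x,\cdot)<1$ on a subset of $[\mathfrak t-\varepsilon,\mathfrak t+\varepsilon]$ of positive length. Let $K=\lfloor xN\rfloor$. W.h.p. line $K$ has a particle within $\varepsilon N$ of $\mathfrak tN$. By Lemma 16, some $\lambda^K_i$ is then within $2\varepsilon N$ of $\mathfrak tN$.

Proposition 20, applied given $\mathcal F$, shows that w.h.p. all of row $K$ is within $3\varepsilon N$ of $\mathfrak tN$. Hence $\mathcal E_K$ holds w.h.p. As $\varepsilon$ is arbitrary, $y^1_1/N\to\mathfrak t$ in probability, which gives (a).

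The empirical measure of the points $y^K_i/K$ converges in probability to a deterministic measure $\nu$, determined by $\partial_y\mathfrak H(x,\cdot)$. Its density lies strictly between $0$ and $1$ on a set of positive length. Apply Lemma 11 given line $K$. It yields
$$(y^k_i-\bar\lambda)/\sqrt N\to\sigma\xi^k_i,\qquad\sigma=\sigma_\nu\sqrt x>0,$$
where the center $\bar\lambda$ is random. Since this convergence holds conditionally, $\max_y\mathbb P[y^1_1=y]\to0$, which gives (b).

Theorem 6 now provides (2.1) with a deterministic center. Comparing the two limits of $y^2_2-y^2_1$ shows that $s_N/\sqrt N\to\sigma$. ∎

### 5.3 Proof of Theorem 8

Tilings of the hexagon correspond to patterns of depth $2N$ whose top row has $N$ entries equal to $0$ and $N$ entries equal to $N$. Tilings of $R^\ell_N$ correspond to those patterns with $\lambda^\ell_\ell=N$. The trapezoid $T_{\ell-1}(I_N)$ is a strip with two closed endpoints, of width $\ell-1$ and size at most $2N$.

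Lemma 10 gives two comparisons.

- The pattern $\lambda$ dominates the free pattern of the hexagon.
- Given the entries $\lambda^k_k$, the remaining entries $(\lambda^{k+1}_i)_{1\le i\le k}$ form a pattern of depth $2N-1$ conditioned only on upper bounds. Its top row has $N$ zeros and $N-1$ entries equal to $N$. So it is dominated by the free pattern with that top row.

By Lemma 11, both free patterns converge to $\xi$ after centering at $N/2$ and dividing by $\sqrt{3N/8}$. Hence
$$(\lambda^2_1-N/2)/\sqrt N\ \text{ is tight.}\tag{5.2}$$
Also $\mathbb P[\lambda^2_1\le N/2]\ge\frac12-o(1)$. Since $\mathbb P[\xi^2_2>0]\ge\frac34$, there is $\varepsilon>0$ with $\mathbb P[\lambda^2_2\ge N/2+\varepsilon\sqrt N]\ge\frac23-o(1)$.

So with probability at least $\frac16-o(1)$, row 2 is such that $\lambda^1_1$ is conditionally uniform on at least $\varepsilon\sqrt N$ points. If $\ell/\sqrt N\to\infty$, then $A/L=o(\sqrt N)$, condition (b) holds, and Theorem 6 applies.

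Conversely, suppose that the GUE–corners process appears and that, along a subsequence, $\ell\le\ell':=\lceil B\sqrt N\rceil$ for some constant $B$. By (5.2), $s\le C\sqrt N$ and $m=N/2+O(\sqrt N)$. In particular, w.h.p. $N-\lambda^1_1\ge N/3$.

Condition on all entries except $\lambda^k_k$, $1<k<\ell'$. These entries form a uniform nondecreasing path from $\lambda^1_1$ to $\lambda^{\ell'}_{\ell'}=N$, subject only to lower bounds. By Lemma 10, $\lambda^k_k-\lambda^1_1$ dominates $S_{k-1}$, where $S$ is a bridge whose slope is w.h.p. at least $\sqrt N/(3B)$. Apply (3.2) with $z=\mu/2$ and let $N\to\infty$. For every $k\ge2$ we get
$$\mathbb P\Big[\xi^k_k-\xi^1_1\ge\frac{k-1}{6BC}\Big]\ge1-\frac4{k-1}.$$
This contradicts the fact that $\xi^k_k/k\to0$ almost surely. ∎

## References

[AG] A. Aggarwal and V. Gorin, *Gaussian Unitary Ensemble in random lozenge tilings*, arXiv:2106.07589.

[AH] A. Aggarwal and J. Huang, *Edge statistics for lozenge tilings of polygons, II: Airy line ensemble*, arXiv:2108.12874.

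[ASW] G. Akemann, E. Strahov and T. R. Würfel, *Averages of products and ratios of characteristic polynomials in polynomial ensembles*, Ann. Henri Poincaré 21 (2020).

[Ba] Yu. Baryshnikov, *GUEs and queues*, Probab. Theory Related Fields 119 (2001).

[BO] A. Borodin and G. Olshanski, *Infinite random matrices and ergodic measures*, Comm. Math. Phys. 223 (2001).

[BOS] A. Borodin, G. Olshanski and E. Strahov, *Giambelli compatible point processes*, Adv. Appl. Math. 37 (2006).

[CH] I. Corwin and A. Hammond, *Brownian Gibbs property for Airy line ensembles*, Invent. Math. 195 (2014).

[CKP] H. Cohn, R. Kenyon and J. Propp, *A variational principle for domino tilings*, J. Amer. Math. Soc. 14 (2001).

[DDP] D. E. Daykin, J. W. Daykin and M. S. Paterson, *On log concavity for order-preserving maps of partial orders*, Discrete Math. 50 (1984).

[DJM] E. Duse, K. Johansson and A. Metcalfe, *The Cusp-Airy process*, Electron. J. Probab. 21 (2016).

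[Go] V. Gorin, *From alternating sign matrices to the Gaussian Unitary Ensemble*, Comm. Math. Phys. 332 (2014).

[GP] V. Gorin and G. Panova, *Asymptotics of symmetric polynomials with applications to statistical mechanics and representation theory*, Ann. Probab. 43 (2015).

[Ho] R. Holley, *Remarks on the FKG inequalities*, Comm. Math. Phys. 36 (1974).

[Hu] J. Huang, *Height fluctuation for lozenge tilings of polygons*, arXiv:2609.04789.

[JN] K. Johansson and E. Nordenstam, *Eigenvalues of GUE minors*, Electron. J. Probab. 11 (2006).

[Ku] E. H. Kuo, *Applications of graphical condensation for enumerating matchings and tilings*, arXiv:math/0304090.

[Nor] E. Nordenstam, *Interlaced particles in tilings and random matrices*, PhD thesis, KTH, 2009.

[Nov] J. Novak, *Lozenge tilings and Hurwitz numbers*, J. Stat. Phys. 161 (2015).

[OR] A. Okounkov and N. Reshetikhin, *The birth of a random matrix*, Mosc. Math. J. 6 (2006).

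[OV] G. Olshanski and A. Vershik, *Ergodic unitarily invariant measures on the space of infinite Hermitian matrices*, arXiv:math/9601215.

[Pi] D. Pickrell, *Mackey analysis of infinite classical motion groups*, Pacific J. Math. 150 (1991).

[Sh] S. Sheffield, *Random surfaces*, Astérisque 304 (2005).
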